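# Smoothed complexity of gradient methods in zero-sum games: polynomial time for OMWU and near-optimal expected time for OGDA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides and Sandholm proved that optimistic gradient descent/ascent (OGDA), extragradient (EGDA) and iterated smoothing solve a Gaussian-perturbed zero-sum game in $\mathrm{poly}(n,m,1/\sigma)\log(1/\epsilon)$ iterations with high probability. They asked whether the same holds for optimistic multiplicative weights (OMWU), and whether the bound holds in expectation. We show that OMWU is polynomial with high probability, although its expected settling time is infinite already for $2\times2$ games. For OGDA and EGDA on $n\times n$ games, we bound the expected settling time by $O(n^{3.5}\sigma^{-2}\log(n/\epsilon))$ and prove a lower bound $\Omega(n^3\sigma^{-2}\log(1/\epsilon))$ as $\epsilon\to0$.

## 1. Introduction

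### 1.1 Setting

Let $n,m\ge2$, and let $Z$ be the product of the probability simplices in $\mathbb R^n$ and $\mathbb R^m$. Consider the game $\min_x\max_y x^\top Ay$. For $z=(x,y)$ put
$$F(z)=(Ay,-A^\top x),\qquad \Phi(z)=\max_j(A^\top x)_j-\min_i(Ay)_i .$$
Thus $\Phi$ is the duality gap. Let $L$ be the spectral norm of $A$, and let $M=\max_{ij}|A_{ij}|$.

In the smoothed model of [AS24],
$$A=\bar A+\sigma G,$$
where $\bar A\in[-1,1]^{n\times m}$ is arbitrary, $0<\sigma\le1$, and $G$ has independent standard Gaussian entries.

The three dynamics start from $z_0=w_1\in Z$ and iterate
$$z_t=\operatorname{prox}(w_t,\eta F(u_t)),\qquad w_{t+1}=\operatorname{prox}(w_t,\eta F(z_t)).$$

- For **OGDA** ($u_t=z_{t-1}$) and **EGDA** ($u_t=w_t$), $\operatorname{prox}(w,g)$ is the Euclidean projection of $w-g$ onto $Z$. The step size is $\eta=1/(8L)$.
- For **OMWU** ($u_t=z_{t-1}$), $\operatorname{prox}(w,g)_i\propto w_ie^{-g_i}$, normalized for each player. The start $w_1$ is uniform and $\eta=1/(8M)$.

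The *settling time* $T_\epsilon$ is the least $T\ge 1$ such that $\Phi(z_t),\Phi(w_t)\le\epsilon$ for all $t\ge T$. For OGDA and EGDA we take the worst case over $w_1$.

Throughout, $\epsilon,\delta\in(0,1)$, the symbol $\lesssim$ hides absolute constants, $\log_+=\max\{0,\log\}$, and
$$K=nm\sqrt{n+m}.$$

### 1.2 Best previous results

Anagnostides and Sandholm [AS24] proved a high-probability bound of $\mathrm{poly}(n,m,1/\sigma)\log(1/\epsilon)$ for OGDA, EGDA and the iterated smoothing method IterSmooth of [GPS12]. For OMWU their bound contains a factor $\exp(\mathrm{poly}(n,m,1/\sigma))$. They left open both polynomiality of OMWU (their Section 5) and the expected running time (their Appendix B.1). I know of no later improvement in this model. Xiong [X25] proves high-probability bounds for restarted PDHG in a different, average-case model of linear programs.

For OMWU, let $\alpha$ be the smallest positive equilibrium probability. The following is known.

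- Wei et al. [WLZL21] prove linear convergence when the equilibrium is unique, at a rate exponentially small in $1/\alpha$.
- Lazarsfeld et al. [LB+26] sharpen this for fully mixed equilibria. Their rate is still exponentially small in $1/\alpha$. They present a matching lower bound, which they trace to the tiny progress of steps near the boundary. Proposition 7 below shows that such slow progress can persist for only polynomially many steps.
- The paper [U25] obtains linear convergence after a burn-in that is polynomial in instance constants. It treats skew-symmetric games with a *fully mixed* equilibrium. This hypothesis is unavailable in the smoothed model. For example, when $n\ne m$ there is almost surely no fully mixed equilibrium.
- Cai et al. [CF+24] show that OMWU has no game-independent last-iterate rate.

### 1.3 New results

**Theorem 1 (OMWU).**

(a) With probability at least $1-\delta$, simultaneously for all $\epsilon$,
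$$T_\epsilon\lesssim\frac{K^2(n+m)\log(nm/\delta)}{\sigma^4\delta^3}\left[\log\frac1\epsilon+\Big(\frac{K\log(nm)}{\sigma\delta}\Big)^3\right].$$

(b) If $n=m=2$ and $\epsilon\le10^{-5}$, then $\mathbb E\,T_\epsilon=\infty$ for every $\bar A$ and $\sigma$.

**Theorem 2 (OGDA and EGDA).**

(a) $\mathbb E\,T_\epsilon\lesssim \sqrt{nm}\,K\,\sigma^{-2}\log(nm/\epsilon)$.

(b) With probability at least $1-\delta$, simultaneously for all $\epsilon$,
$$T_\epsilon\lesssim\frac{nm(n+m)\log(nm/\epsilon)+\sqrt{nm}\,K}{\sigma^2\delta}.$$

(c) Let $n=m$. Then
$$\mathbb E\limsup_{\epsilon\to0}\frac{T_\epsilon}{\log(1/\epsilon)}\lesssim\frac{n^3}{\sigma^2}\ \text{ for every }\bar A,\qquad \mathbb E\liminf_{\epsilon\to0}\frac{T_\epsilon}{\log(1/\epsilon)}\gtrsim\frac{n^3}{\sigma^2}\ \text{ for }\bar A=\mathbf 1\mathbf 1^\top .$$

**Theorem 3 (error bound and IterSmooth).** With probability at least $1-\delta$, the equilibrium $z^*$ satisfies
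$$\Phi(z)\gtrsim\frac{\delta\sigma^2}{K}\|z-z^*\|\quad\text{for all }z\in Z,$$
and IterSmooth reaches gap $\epsilon$ in $O(\sqrt{nm}\,K\sigma^{-2}\delta^{-1}\log(nm/\epsilon))$ iterations.

The table compares the bounds for $n=m$, omitting logarithms of $n$ and $1/\delta$. The earlier exponents come from combining Theorem 3.6 and Propositions 3.8–3.10 of [AS24], where they were not optimized.

| | [AS24] | This paper |
|---|---|---|
| OMWU | $e^{\mathrm{poly}}\log\frac1\epsilon$ | $n^6\sigma^{-4}\delta^{-3}\log\frac1\epsilon+n^{13.5}\sigma^{-7}\delta^{-6}$ |
| OGDA, EGDA, in expectation | open | $n^{3.5}\sigma^{-2}\log\frac1\epsilon$ |
| OGDA, with probability $1-\delta$ | $n^{31}\sigma^{-16}\delta^{-8}\log\frac1\epsilon$ | $(n^3\log\frac1\epsilon+n^{3.5})\sigma^{-2}\delta^{-1}$ |
| Error-bound modulus | $n^{-14.5}\sigma^8\delta^4$ | $n^{-2.5}\sigma^2\delta$ |

By Fatou's lemma, Theorem 2(c) shows that, at the stated step size, Theorem 2(a) is optimal in $\sigma$ and $\epsilon$. For square games it is within a factor $\sqrt n$ of optimal in the dimension. I do not claim that the exponents in Theorem 1(a) are optimal.

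### 1.4 Tools and credit

Besides textbook facts, we use three published results.

- **(F1)** [BKS50]; see also [AS24, Lemma C.1]. Lebesgue-almost every matrix game has a unique equilibrium. Every matrix game has a strictly complementary equilibrium, meaning that each pure best response has positive probability.
- **(F2)** [COZ22]. For OGDA and EGDA as above, from any start, $\Phi(z_t),\Phi(w_t)\lesssim L/\sqrt t$.
- **(F3)** [GPS12, Theorem 2]. If $\Phi(z)\ge\kappa\|z-z^*\|$ on $Z$, then IterSmooth with a constant reduction factor takes $O((L/\kappa)(1+\log_+(L/\epsilon)))$ iterations.

The potential in Lemma 5 is the standard one, as in [WLZL21]. Two-stage analyses of primal-dual methods appear in [LY23, X24, DILY26], and [X24] expresses condition numbers through the optimal basis. The change of variables with Jacobian $\det(Q)^2$ comes from [ST03, AS24]. Lemma 9 is in the spirit of the density-shifting arguments of [ST03].

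## 2. A two-term error bound

Let $z^*=(x^*,y^*)$ be an equilibrium with value $v$ and supports $B$ and $N$. Write $S=B\sqcup N$ for the support of $z^*$. The slack vector is
$$s^*=(Ay^*-v\mathbf 1,\ v\mathbf 1-A^\top x^*)\ge0.$$
Since $F$ is linear and skew-symmetric, every $z\in Z$ satisfies
$$\langle F(z),z-z^*\rangle=-\langle F(z),z^*\rangle=\langle s^*,z\rangle. \tag{1}$$

Let $H_B\subset\mathbb R^n$ be the space of vectors that are supported on $B$ and sum to zero. Define $H_N$ likewise, and let $H=H_B\times H_N$. Denote the orthogonal projections onto these spaces by $P_B,P_N,P$. Put $Q=P_BAP_N$. Inverses and determinants of $Q$ refer to the map $H_N\to H_B$.

Call the game *regular* if it has an equilibrium for which $s_i^*>0$ for all $i\notin S$ and $Q$ is bijective. In that case $|B|=|N|=:k$.

A game with a unique equilibrium is regular. The slack condition follows from (F1). If $Qu=0$ with $0\neq u\in H_N$, then $Au$ is constant on $B$, and the constant is $x^{*\top}Au=0$. So $y^*+tu$ is optimal for small $t$, a contradiction. The same argument applies to $Q^\top$. Hence the smoothed game is almost surely regular.

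For a regular game, the map $J=PF|_H$ is invertible, since $J(u,u')=(Qu',-Q^\top u)$. For $i\notin S$, let $f_i=e_i-(x^*,0)$ if $i$ is a row, and $f_i=e_i-(0,y^*)$ if $i$ is a column. Define
$$d_i=\begin{cases}J^{-1}Pe_i,&i\in S,\\ f_i-J^{-1}PF(f_i),&i\notin S,\end{cases}\qquad \omega_i=\begin{cases}z_i^*,&i\in S,\\ s_i^*,&i\notin S.\end{cases}$$
Our three parameters are
$$\alpha=\min_{i\in S}z_i^*,\qquad \gamma=\|Q^{-1}\|^{-1},\qquad \kappa=\min_i\frac{\omega_i}{\|d_i\|}.$$
We use $1/0=\infty$; in particular $\gamma=\infty$ when $k=1$. For $i\notin S$ the $i$th coordinate of $d_i$ is $1$, so
$$s_i^*\ge\kappa\qquad(i\notin S). \tag{2}$$

**Lemma 4.** In a regular game, every $z\in Z$ and $s\in\mathbb R^{n+m}_{\ge0}$ satisfy
$$\|z-z^*\|\le\frac{\|P(F(z)-s)\|}{\gamma}+\frac{\langle s^*,z\rangle+\langle s,z^*\rangle}{\kappa}. \tag{3}$$
Moreover $\Phi(z)\ge\kappa\|z-z^*\|$, so the equilibrium is unique.

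*Proof.* The vector $h=z-z^*-\sum_{i\notin S}z_if_i$ lies in $H$. Since $PF(z^*)=0$, we have $Jh=PF(z)-\sum_{i\notin S}z_iPF(f_i)$. Therefore
$$z-z^*=J^{-1}P(F(z)-s)+\sum_{i\in S}s_id_i+\sum_{i\notin S}z_id_i .$$
Now (3) follows from $\|J^{-1}\|=1/\gamma$ and $\|d_i\|\le\omega_i/\kappa$.

For the second claim, obtain $s$ from $F(z)$ by subtracting from each of the two blocks its minimum entry. Then $P(F(z)-s)=0$. By (1), $\langle s,z^*\rangle=\Phi(z)-\langle s^*,z\rangle$. Substitute these in (3). ∎

## 3. Deterministic convergence bounds

In this section the game is regular. We use the following notation.

- For OGDA and EGDA: $D(z,w)=\frac12\|z-w\|^2$, $|z|=\|z\|$ and $L_0=L$.
- For OMWU: $D(z,w)=\sum_iz_i\log(z_i/w_i)$, $|z|=(\|x\|_1^2+\|y\|_1^2)^{1/2}$ and $L_0=M$.

In both cases $|z-w|^2\le2D(z,w)$, and $\langle F(u),u'\rangle$ has absolute value at most $L_0|u||u'|$. The results of this section hold for every $0<\eta\le1/(8L_0)$.

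Put
$$a_t=D(z_t,w_t),\qquad b_t=D(w_{t+1},z_t),\qquad \Theta_t=D(z^*,w_t)+b_{t-1}/8,$$
and note that $b_0=0$. In the Euclidean case let $\nu_t=(w_t-w_{t+1})/\eta-F(z_t)$, which is an outer normal to $Z$ at $w_{t+1}$. For OMWU let $\nu_t=0$.

**Lemma 5.** Let $g_t=\langle s^*,z_t\rangle+\langle\nu_t,w_{t+1}-z^*\rangle$, which is nonnegative. Then
$$\Theta_t-\Theta_{t+1}\ge\eta g_t+\tfrac12(a_t+b_t), \tag{4}$$
$$\Phi(z_t),\ \Phi(w_t)\le5L_0\sqrt{\Theta_t}. \tag{5}$$

*Proof.* The three-point identity for the two prox steps gives
$$\eta\langle F(z_t)+\nu_t,w_{t+1}-z^*\rangle=D(z^*,w_t)-D(z^*,w_{t+1})-D(w_{t+1},w_t),$$
$$\eta\langle F(u_t),z_t-w_{t+1}\rangle\le D(w_{t+1},w_t)-b_t-a_t .$$
Adding these and using (1),
$$D(z^*,w_t)-D(z^*,w_{t+1})\ge\eta g_t+a_t+b_t+\eta\langle F(z_t-u_t),w_{t+1}-z_t\rangle .$$
The last term has absolute value at most
$$\tfrac18\big(\sqrt{2a_t}+\sqrt{2b_{t-1}}\big)\sqrt{2b_t}\le\tfrac18(a_t+b_{t-1}+2b_t).$$
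This proves (4). For (5), combine $\Phi(z)\le\sqrt2L_0|z-z^*|$ with $|w_t-z^*|\le\sqrt{2\Theta_t}$ and $|z_t-w_t|\le\sqrt{2a_t}\le2\sqrt{\Theta_t}$. ∎

### 3.1 OGDA and EGDA

The analysis used in [AS24] gives $(\eta\kappa)^{-2}\log(1/\epsilon)$ iterations. In the next bound, $1/\kappa$ appears only to the first power and only additively. This is what makes a bound in expectation possible.

**Proposition 6.** For OGDA and EGDA,
$$T_\epsilon\lesssim\frac1{\eta\kappa}+\Big(1+\frac1{\eta^2\gamma^2}\Big)\Big(1+\log_+\frac L\epsilon\Big).$$

*Proof.* Let $\Delta=\Theta_t-\Theta_{t+1}$. As a normal vector to $Z$ at $w_{t+1}$, $\nu_t$ has the form $(\lambda\mathbf 1,\lambda'\mathbf 1)-s$ with $s\ge0$ and $\langle s,w_{t+1}\rangle=0$. Hence $P\nu_t=-Ps$ and $\langle\nu_t,w_{t+1}-z^*\rangle=\langle s,z^*\rangle$. By (3) and (4),
$$\|z_t-z^*\|\le\frac{\|w_t-w_{t+1}\|}{\eta\gamma}+\frac{g_t}\kappa\le\frac{3\sqrt\Delta}{\eta\gamma}+\frac\Delta{\eta\kappa}.$$
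Since $b_t\le2\Delta$, we also have $\sqrt{\Theta_{t+1}}\le\|z_t-z^*\|+2\sqrt\Delta$. With $\Gamma=3+3/(\eta\gamma)$, it follows that
$$\sqrt{\Theta_t}\le\Gamma\sqrt\Delta+\frac{\Delta}{\eta\kappa}.$$

Call the step *fast* if $\Delta\ge\Theta_t/(4\Gamma^2)$. Any other step has $\Delta\ge\eta\kappa\sqrt{\Theta_t}/2$, so it decreases $\sqrt{\Theta_t}$ by at least $\eta\kappa/4$. Since $\Theta_1\le2$, at most $6/(\eta\kappa)$ steps are not fast. Thus
$$\Theta_{t+1}\le2\exp\Big(-\frac{t-6/(\eta\kappa)}{4\Gamma^2}\Big).$$
Now apply (5). ∎

### 3.2 OMWU

A single step of OMWU can make exponentially little progress, so we argue over a window of steps. The potential bounds the log-probabilities on $S$, and this forces the *average* iterate of a long window to be near $z^*$. If the potential barely drops during the window, the iterates barely move, so the *last* iterate is near $z^*$ as well.

**Proposition 7.** Run OMWU from any positive $w_1$ on a game with a unique equilibrium, not necessarily fully mixed. Put
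$$\Xi=1+\frac1{(\eta\alpha\gamma)^2}+\frac1{\eta\kappa},\qquad \rho_0=\max\Big\{1,\frac{D(z^*,w_1)}\alpha\Big\}.$$
Then $T_\epsilon\lesssim\Xi\,\big(\rho_0^3+\log_+(M/\epsilon)\big)$. For the uniform start, $\rho_0\le\log(nm)/\alpha$.

*Proof.* Let $\operatorname{Hel}(z,w)=\sum_i(\sqrt{z_i}-\sqrt{w_i})^2$. This function is convex in each argument, its square root is a metric, and $\operatorname{Hel}\le D$.

**Step 1: three inequalities.** For positive $w\in Z$, let $\ell_i(w)=\log(w_i/z_i^*)$ for $i\in S$, and $\ell_i(w)=0$ otherwise. With $\varphi(u)=e^u-1-u$,
$$D(z^*,w)=\sum_{i\in S}z_i^*\varphi(\ell_i)+\sum_{i\notin S}w_i,\qquad \operatorname{Hel}(w,z^*)=\sum_{i\in S}z_i^*(e^{\ell_i/2}-1)^2+\sum_{i\notin S}w_i .$$
Since $\varphi(u)\ge\frac13\min\{u^2,|u|\}$,
$$D(z^*,w)\le\theta\quad\Longrightarrow\quad\|\ell(w)\|^2\le3\theta/\alpha+9\theta^2/\alpha^2. \tag{6}$$

If $|u|>1$, then $(e^{u/2}-1)^2\ge1/7$. If $|u|\le1$, then $(e^{u/2}-1)^2\ge u^2/7\ge\varphi(u)/7$. Splitting on whether some $|\ell_i|$ exceeds $1$ gives
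$$\min\{\alpha,D(z^*,w)\}\le7\operatorname{Hel}(w,z^*). \tag{7}$$

Finally, $(\sqrt a-\sqrt b)^2\le(a-b)^2/b$ and (2) give, for all $z\in Z$,
$$\operatorname{Hel}(z,z^*)\le\|z-z^*\|^2/\alpha+\langle s^*,z\rangle/\kappa. \tag{8}$$

**Step 2: one window.** Fix $t$ with $\theta:=\Theta_t>0$. Set
$$\mu=\min\{\alpha,\theta\},\qquad\rho=\theta/\mu,\qquad T=1+\Big\lfloor\frac{60\rho}{\eta\alpha\gamma}\Big\rfloor,$$
$$\Delta=\Theta_t-\Theta_{t+T},\qquad\xi=\frac{\Delta}{\eta\kappa T},\qquad\bar z=\frac1T\sum_{j=t}^{t+T-1}z_j .$$
Summing (4) over the window gives $\langle s^*,\bar z\rangle/\kappa\le\xi$ and $\sum_j(a_j+b_j)\le2\Delta$.

The projection $P$ ignores coordinates outside $S$ and removes the normalizing constants of the update. Hence
$$\eta T\,PF(\bar z)=P\ell(w_t)-P\ell(w_{t+T}).$$
By (6), both vectors on the right have squared norm at most $12\rho^2\mu/\alpha$. So (3) with $s=0$, together with the choice of $T$, gives
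$$\|\bar z-z^*\|\le\sqrt{48\mu\alpha}/60+\xi.$$
By (8),
$$\operatorname{Hel}(\bar z,z^*)\le\tfrac{2}{75}\mu+2\xi^2/\alpha+\xi. \tag{9}$$

For $j$ in the window, the chain $z_j,w_{j+1},z_{j+1},\dots,w_{t+T}$ has at most $2T$ links. Their $\operatorname{Hel}$-values sum to at most $2\Delta$. The triangle and Cauchy–Schwarz inequalities give $\operatorname{Hel}(z_j,w_{t+T})\le4T\Delta$. By convexity,
$$\operatorname{Hel}(\bar z,w_{t+T})\le4T\Delta. \tag{10}$$

On the other hand, $D(z^*,w_{t+T})=\theta-\Delta-b_{t+T-1}/8\ge\theta-2\Delta$. Combining this with (7), (9) and (10),
$$\mu-2\Delta\le14\operatorname{Hel}(w_{t+T},\bar z)+14\operatorname{Hel}(\bar z,z^*)\le56T\Delta+\frac\mu2+\frac{28\xi^2}\alpha+14\xi .$$
If $\xi\le\mu/100$, the last two terms total at most $\mu/4$, so $\Delta\ge\mu/(232T)$. Otherwise $\Delta>T\eta\kappa\mu/100$. Since $T^2\lesssim\rho^2\Xi$, in both cases
$$\Theta_t-\Theta_{t+T}\ge\frac{c\,T\mu}{\rho^2\,\Xi} \tag{11}$$
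for an absolute constant $c>0$.

**Step 3: consecutive windows.** Divide time into consecutive windows of this kind. If $\Theta$ reaches zero, it stays there.

A window that starts with $\theta>\alpha$ has $\mu=\alpha$ and $\rho\le\rho_0$. The total decrease of the potential is at most $\Theta_1\le\rho_0\alpha$. By (11), these windows have total length at most $\rho_0^3\Xi/c$.

Every later window has $\rho=1$ and length $T\lesssim\Xi$. By (11), it multiplies $\Theta$ by at most $e^{-cT/\Xi}$. Since $\alpha\le1$, (5) gives the stated bound. For the uniform start, $D(z^*,w_1)\le\log(nm)$. ∎

## 4. Smoothed analysis of the parameters

In this section we allow $0<\sigma\le2$. Let $\Omega_{B,N}$ be the set of regular games with supports $B,N$. These sets are disjoint, and together they cover almost all matrices.

**Lemma 8.** $\mathbb E\,\gamma^{-2}\le\mathbb E\|Q^{-1}\|_F^2\le2(n+m)/\sigma^2$.

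*Proof.* The case $k=1$ contributes zero. Fix $B,N$ of size $k\ge2$. Every matrix has a unique linear decomposition
$$A=Q+a\mathbf 1^\top+\mathbf 1b^\top+C,$$
where $Q=P_BAP_N$, $a\in H_B$, $b\in H_N$, and $C$ is constant on the block $B\times N$.

For invertible $Q$, substitute $a=-Qy$ and $b=-Q^\top x$. Here $x$ and $y$ range over vectors supported on $B$ and $N$ with coordinate sum one. The Jacobian is $\det(Q)^2$, and
$$A=\Psi(Q)+C,\qquad\Psi(Q)=Q-Qy\mathbf 1^\top-\mathbf 1x^\top Q .$$

All entries of $\Psi(Q)y$ and of $\Psi(Q)^\top x$ equal $-x^\top Qy$. Hence $A\in\Omega_{B,N}$ exactly when $(x,y)$ is a strictly complementary equilibrium of $C$ with supports $B,N$. This condition does not involve $Q$. So, conditionally on $A\in\Omega_{B,N}$ and on $x,y,C$, the density of $Q$ is proportional to
$$\det(Q)^2\exp\Big(-\frac{\|\Psi(Q)+C-\bar A\|_F^2}{2\sigma^2}\Big). \tag{12}$$

Choose orthonormal bases $(p_i)$ of $H_B$ and $(q_j)$ of $H_N$ with $p_i\perp x$ and $q_j\perp y$ for $i,j\ge2$. Write $Q_{ij}=p_i^\top Qq_j$. The three terms of $\Psi(Q)$ are mutually orthogonal, so
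$$\|\Psi(Q)\|_F^2=\sum_{ij}\lambda_{ij}Q_{ij}^2,\qquad\lambda_{ij}=1+n\langle p_i,x\rangle^2+m\langle q_j,y\rangle^2 .$$
Thus (12) is $\det(Q)^2$ times the density of independent Gaussians $Q_{ij}$ with variances $\sigma^2/\lambda_{ij}$ and some means. Let $\mathbb E_0$ denote expectation under this Gaussian law.

Let $\operatorname{cof}_{ij}$ be the cofactors of $Q$, and put
$$\pi_{ij}=\frac{\sigma^2}{\lambda_{ij}}\cdot\frac{\mathbb E_0\operatorname{cof}_{ij}^2}{\mathbb E_0\det(Q)^2}.$$
Under $\mathbb E_0$, given all rows except row $i$, the determinant has variance $\sum_j\sigma^2\operatorname{cof}_{ij}^2/\lambda_{ij}$. Hence every row of $(\pi_{ij})$ sums to at most one. The same holds for columns.

By Cramer's rule, the mean of $\sigma^2\|Q^{-1}\|_F^2$ under (12) is
$$\sum_{ij}\lambda_{ij}\pi_{ij}\le\sum_{ij}\pi_{ij}+n\sum_j\pi_{1j}+m\sum_i\pi_{i1}\le k-1+n+m .$$
Averaging over the conditioning proves the lemma. ∎

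**Lemma 9.** For all $t>0$,
$$\Pr[\alpha\le t]\lesssim Kt/\sigma,\qquad\Pr[\kappa\le t]\lesssim Kt/\sigma^2 .$$

*Proof.* **Cells.** Partition the space of matrices into the parallel affine spaces $\{A+\zeta\mathbf 1^\top:\zeta\in\mathbb R^n\}$. A *cell* is a nonempty intersection of such a space with some $\Omega_{B,N}$.

Fix a matrix $A_0$ in a cell. Parametrize its affine space by
$$\zeta=v\mathbf 1+s-A_0y,$$
where $v\in\mathbb R$, the vector $s\in\mathbb R^n$ vanishes on $B$, and $y$ is supported on $N$ with sum one. This is an affine bijection because $Q$ is invertible.

The matrix $A_0+\zeta\mathbf 1^\top$ maps $y$ to $v\mathbf 1+s$. It has the same $Q$ as $A_0$, and its column payoffs against $x^*$ differ from those of $A_0$ by a constant. So the cell is exactly
$$\{y_j>0\text{ for }j\in N,\quad s_i>0\text{ for }i\notin B\},$$
and the equilibrium on it is $(x^*,y)$.

For $j\in N$, the vector $d_j$ depends only on $Q$. For a row $i\notin B$, the vector $d_i$ depends only on $Q$, $x^*$ and $P_NA^\top e_i$. All these vectors are therefore constant on the cell. From their definitions,
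$$\sum_{j\in N}\|d_j\|\le\sqrt k\,\|Q^{-1}\|_F,\qquad\Big(\sum_{i\in[n]\setminus B}\|d_i\|^2\Big)^{1/2}\le\sqrt{2n}+\|A\|_F\|Q^{-1}\|_F. \tag{13}$$

**Moving a cell into itself.** Let $\tau_j\ge0$ for $j\in N$, and $\beta_i\ge0$ for rows $i\notin B$, be measurable thresholds that are constant on each cell. Extend both by zero, and put $\bar\tau=\sum_j\tau_j$. Call $A$ *good* if $y_j^*>\tau_j$ and $s_i^*>\beta_i$ for all these indices.

If $\bar\tau<1$, the map
$$(y,s,v)\mapsto\big((1-\bar\tau)y+\tau,\ s+\beta,\ v\big)$$
is a bijection from the cell onto its good part. Its Jacobian is $(1-\bar\tau)^{k-1}$. It sends $A$ to $A+\zeta\mathbf 1^\top$, where $\zeta=\beta-A(\tau-\bar\tau y^*)$. If $\Lambda$ is the largest Euclidean norm of a column of $A$, then
$$\|\zeta\|\le\|\beta\|+2\bar\tau\Lambda .$$

Change variables on each cell, apply Fubini's theorem, and sum over $B,N$. This gives
$$\Pr[\text{good}]=\mathbb E\Big[1_{\bar\tau<1}(1-\bar\tau)^{k-1}\exp\Big(-\frac{\langle G\mathbf 1,\zeta\rangle}\sigma-\frac{m\|\zeta\|^2}{2\sigma^2}\Big)\Big].$$
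For $u\ge0$ we have $1-e^{-u}\le u$ and $1-e^{-u^2/2}\le u$. Also $1-\prod_i u_i\le\sum_i(1-u_i)$ for $u_i\in[0,1]$. Hence
$$\Pr[\text{not good}]\le\mathbb E\Big[k\bar\tau+\frac{\|G\mathbf 1\|+\sqrt m}{\sigma}\big(\|\beta\|+2\bar\tau\Lambda\big)\Big]. \tag{14}$$
The term $k\bar\tau$ also covers the case $\bar\tau\ge1$.

**Choosing the thresholds.** Let $r=\min\{n,m\}$, so that $k\le r$ and $r(n+m)\le2nm$. By standard Gaussian moment bounds, $\|G\mathbf 1\|+\sqrt m$ and $\|A\|_F$ have $L^4$ norms $O(\sqrt{nm})$. Likewise $\Lambda\le\sqrt n+\sigma\|G\|$ has $L^4$ norm $O(\sqrt{n+m})$.

First take $\tau_j=t$ and $\beta=0$. The right side of (14) is then
$$\lesssim tr^2+tr\sqrt{nm(n+m)}/\sigma\lesssim Kt/\sigma .$$

Next take $\tau_j=t\|d_j\|$ and $\beta_i=t\|d_i\|$. Use (13), Lemma 8, and Hölder's inequality with exponents $4,4,2$. The right side of (14) is then
$$\lesssim t\left[\frac{r^{3/2}\sqrt{n+m}}\sigma+\frac{\sqrt{nm}}\sigma\Big(\sqrt n+\sqrt{nm}\,\frac{\sqrt{n+m}}\sigma\Big)\right]\lesssim\frac{Kt}{\sigma^2}.$$

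These bounds cover the columns in $N$ and the rows outside $B$. The symmetry $A\mapsto-A^\top$ covers the remaining indices. ∎

## 5. Proofs of the upper bounds

**Proof of Theorem 1(a).** Apply Lemmas 8 and 9, Markov's inequality and the Gaussian tail bound. With probability at least $1-\delta$,
$$\alpha\gtrsim\frac{\delta\sigma}K,\qquad\kappa\gtrsim\frac{\delta\sigma^2}K,\qquad\gamma^{-2}\lesssim\frac{n+m}{\delta\sigma^2},\qquad M^2\lesssim\log\frac{nm}\delta .$$
Substitute these in Proposition 7. The term $\log_+M$ is absorbed by the cubic term. ∎

For the other bounds we must handle the dependence between $L$ and $(\gamma,\kappa)$. Let $R=1+\|G\|_F/\sqrt{nm}$, so that $L\le R\sqrt{nm}$. Let $\mathbb E'$ refer to the smoothed model with noise level
$$\sigma'=\sigma\big(1-\tfrac1{2nm}\big)^{-1/2}\in[\sigma,2].$$
We have $R^4\lesssim\exp(\|G\|_F^2/(4nm))$. Multiplying the density of $A$ by this exponential gives the density at level $\sigma'$, times the factor $(\sigma'/\sigma)^{nm}\le\sqrt2$. So for every measurable $f\ge0$,
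$$\mathbb E[R^4f(A)]\lesssim\mathbb E'f(A). \tag{15}$$

Put
$$X=R^3(1+nm/\gamma^2),\qquad Y=R^2\sqrt{nm}/\kappa,\qquad K_1=\sqrt{nm}\,K/\sigma^2.$$
By (15) and Lemma 8,
$$\mathbb EX\lesssim nm(n+m)/\sigma^2\le K_1. \tag{16}$$
Split according to $j\le R<j+1$, and use (15) and Lemma 9. For $u>0$ this gives
$$\Pr[Y\ge u]\le\sum_{j\ge1}j^{-4}\,\mathbb E\big[R^4\,1_{\kappa\le(j+1)^2\sqrt{nm}/u}\big]\lesssim K_1/u. \tag{17}$$
Finally, write $\lambda=\log(nm/\epsilon)\ge1$, and note that $1+\log_+(L/\epsilon)\lesssim R\lambda$.

**Proof of Theorem 3.** The error bound follows from Lemmas 4 and 9. By (F3), IterSmooth takes $O(Y\lambda)$ iterations. Now apply (17). ∎

**Proof of the upper bounds in Theorem 2.** Proposition 6 gives $T_\epsilon\lesssim X\lambda+Y$. With (16) and (17), this proves (b) and the upper bound in (c).

By (F2), we also have $T_\epsilon\lesssim1+L^2/\epsilon^2$. Taking the better of the two bounds,
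$$T_\epsilon\lesssim X\lambda+R^2\min\{\sqrt{nm}/\kappa,\ nm/\epsilon^2\}.$$
By (15) and Lemma 9, the expectation of the last term is
$$\lesssim1+\int_1^{nm/\epsilon^2}\frac{K_1}u\,du\lesssim K_1\lambda .$$
Together with (16), this proves (a). ∎

## 6. Proofs of the lower bounds

### 6.1 The lower bound in Theorem 2(c)

**Step 1: the asymptotic rate.** We claim that in every regular game,
$$\liminf_{\epsilon\to0}\frac{T_\epsilon}{\log(1/\epsilon)}\ge\frac{16L^2}{\gamma^2}. \tag{18}$$
We may assume $k\ge2$. The singular vectors of $Q$ for the value $\gamma$ span a $J$-invariant plane in $H$. Identify this plane with $\mathbb C$, so that $J$ acts as multiplication by $\mathrm i\gamma$.

If $w,u\in z^*+H$ are close enough to $z^*$, then
$$\operatorname{prox}(w,\eta F(u))=w-\eta J(u-z^*).$$
Indeed, the right side lies in $Z$ and has support $S$. It satisfies the optimality conditions of the projection because $s_i^*>0$ outside $S$.

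Choose $w_1-z^*$ to be a sufficiently small nonzero vector in the plane. By (4), all iterates stay close to $z^*$, so the formula above applies at every step. In coordinates centered at $z^*$, and with $h=\eta\gamma\le1/8$,
$$z_t=w_t-\mathrm ihu_t,\qquad w_{t+1}=(1-\mathrm ih)w_t-h^2u_t .$$

Suppose $|u_t|\le2|w_t|$, which holds at $t=1$. Then $|z_t|\le\frac54|w_t|$ and $|w_{t+1}|\ge(1-2h^2)|w_t|$. For either method, this gives $|u_{t+1}|\le2|w_{t+1}|$. By induction, $|w_{t+1}|\ge e^{-4h^2t}|w_1|$. The error bound of Lemma 4 now gives (18).

**Step 2: the conditional mean of $\gamma^{-2}$.** Let $n=m$ and $\bar A=\mathbf 1\mathbf 1^\top$. Condition as in (12), and suppose $k'=k-2\ge2$.

For $i,j\ge2$, the matrix $\Psi(p_iq_j^\top)=p_iq_j^\top$ is orthogonal to $C-\bar A$. So under $\mathbb E_0$ these entries $Q_{ij}$ are centered and have variance $\sigma^2$.

Condition also on the first row and column of $Q$. Let $W$ be the $k'\times k'$ Schur complement of $Q_{11}$. Since $W^{-1}$ is a submatrix of $Q^{-1}$, we have $\gamma^{-1}\ge\|W^{-1}\|$. The density of $W$ is proportional to $\det(W)^2$ times an isotropic Gaussian density with variance $\sigma^2$ and mean of rank at most one. After multiplying on the right by an orthogonal matrix, we may assume that only the first column has nonzero mean.

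Fix $j\ge2$ and condition on all columns other than $W_j$. The component of $W_j$ normal to their span has squared length $\sigma^2\chi_3^2$. The component inside the span is an independent centered Gaussian with variance $\sigma^2$ in each direction.

Let $V$ consist of the first $k'-1$ columns, with pseudoinverse $V^+$. Let $u$ be a unit normal to their span. Then
$$\|W^{-1}u\|^2=\frac{1+\|V^+W_{k'}\|^2}{\langle W_{k'},u\rangle^2}.$$
Since $\mathbb E[1/\chi_3^2]=1$, we obtain
$$\mathbb E\|W^{-1}\|^2\ge\sigma^{-2}+\mathbb E\|V^+\|_F^2.$$

The quantity $\|V^+\|_F^2$ is the sum of the inverse squared distances from each column of $V$ to the span of the other columns of $V$. For $2\le j<k'$, this squared distance has law $\sigma^2\chi_4^2$, by the description of $W_j$ above. Since $\mathbb E[1/\chi_4^2]=1/2$,
$$\mathbb E[\gamma^{-2}\mid k]\ge\frac{k-2}{2\sigma^2}\qquad(k\ge4). \tag{19}$$

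**Step 3: the support is large.** The games $A$ and $G$ have the same equilibrium. Linear support size for $G$ is known [J04]; here is a short proof of what we need.

For fixed $B,N$, the block $G_{B,N}$ almost surely determines at most one candidate $(x,y,v)$. If $v\ge0$, each outside row independently satisfies $(Gy)_i>v$ with probability at most $1/2$. If $v<0$, the same holds for the outside columns and the condition $(G^\top x)_j<v$. Hence
$$\Pr[k\le n/20]\le\sum_{j\le n/20}\binom nj^22^{j-n}\le2^{-n/3}.$$
With (19), this gives $\mathbb E\gamma^{-2}\gtrsim n/\sigma^2$ for $n\ge80$. For each smaller $n\ge2$, the quantity $\sigma^2\mathbb E\gamma^{-2}$ is positive and independent of $\sigma$. So the bound holds for all $n\ge2$.

Finally, $\gamma$ is unchanged when a constant is added to all entries of $A$. It is therefore independent of the Gaussian variable $\mathbf 1^\top A\mathbf 1$. Since $L\ge|\mathbf 1^\top A\mathbf 1|/n$,
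$$\mathbb E[L^2/\gamma^2]\ge n^2\,\mathbb E\gamma^{-2}\gtrsim n^3/\sigma^2 .$$
Together with (18), this completes the proof. ∎

### 6.2 Proof of Theorem 1(b)

We use the overshooting mechanism of [CF+24], and show that it occurs on a sufficiently large set of games.

Write $x=(p,1-p)$, $y=(q,1-q)$ and
$$x^\top Ay=v+a(p-p^*)(q-q^*).$$
Consider the box
$$v\in[0,1],\qquad a\in[1,2],\qquad q^*\in[\tfrac15,\tfrac14],\qquad p^*\in(0,c),$$
where $c\le\frac12$ is a small absolute constant. The parametrization has Jacobian $a^2$, so the density of the parameters is bounded below on this box. Since $\int_0^c dp/p=\infty$, it suffices to show that $T_\epsilon>t_1:=\lfloor1/p^*\rfloor$ on the box.

There $a/4\le M\le3$, so $h=\eta a\in[\frac1{24},\frac12]$. Let $p_t,q_t$ be the first coordinates of the two blocks of $z_t$. Let $U_t,W_t$ be the logits of the corresponding coordinates of $w_t$. Then $U_1=W_1=0$ and
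$$U_{t+1}=U_t-h(q_t-q^*),\qquad \operatorname{logit}p_t=U_t-h(q_{t-1}-q^*),$$
$$W_{t+1}=W_t+h(p_t-p^*),\qquad \operatorname{logit}q_t=W_t+h(p_{t-1}-p^*).$$
In particular, $p_t\le e^{U_t+1/8}$.

For $t\le t_1$ we have $\operatorname{logit}q_t\ge-thp^*\ge-\frac12$, so $q_t\ge\frac13$. Hence $U_t\le-(t-1)h/12$ for $t\le t_1+1$. It follows that
$$W_{t_1+1}\le he^{1/8}\sum_{j\ge0}e^{-jh/12}\le15 .$$

Suppose $T_\epsilon\le t_1$. Since $\Phi(z_t)\ge a(1-p^*)(q^*-q_t)$, we get
$$q_t\ge q^*-2\epsilon\qquad(t\ge t_1). \tag{20}$$
So from time $t_1$ on, $U_t$ increases by at most $2h\epsilon$ per step.

Let $t_2=2001t_1+1$. As $\epsilon\le10^{-5}$, we have $U_t\le-t_1h/24$ for all $t_1<t\le t_2$. If $c$ is small enough, then on this interval
$$p_t\le e^{1/8-t_1/576}\le p^*/2.$$
Using $t_1p^*\ge\frac12$ and $h\ge\frac1{24}$, we conclude that
$$\operatorname{logit}q_{t_2}\le W_{t_2}\le15-1000\,t_1hp^*\le-5 .$$
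Thus $q_{t_2}<0.01$, which contradicts (20). ∎
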